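# Learning Transition Operators With Arbitrary Spectrum From Nearly Minimal Space-Time Samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of an $n\times n$ transition operator $A$ from uniformly random entries of $A,A^2,\dots,A^T$. Existing guarantees depend on the incoherence of a block Hankel matrix, and for diffusions on graphs they require a constant fraction of all $n^2T$ entries. We show that this incoherence is not needed. Every diagonalizable operator of rank $r$ can be recovered in polynomial time, without an initial guess, from $\nu rn$ samples up to logarithmic factors. Here $\nu\le n/r$ is the ordinary incoherence of $A$. The eigenvalues may grow or decay at different rates, and the condition number of the eigenvectors enters only logarithmically. In particular, $n^2\,\mathrm{polylog}(nT)$ samples suffice for the heat kernel and the random walk of every graph, and for any operator after a small random perturbation.

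## I. Introduction

Many processes on networks follow a linear evolution $x_{t+1}=Ax_t$. When sensors are scarce, one hopes to make up for them by observing the system for longer. The basic question is the exchange rate: is a sample taken at a random time worth as much as a sample of $A$ itself?

### A. Spatio-Temporal Transition Operator Recovery

The following problem is due to Kümmerle, Maggioni and Tang [1].

**Problem I.1.** Let $\Omega$ contain each $(i,j,t)\in[n]\times[n]\times[T]$ independently with probability $p$. Recover $A\in\mathbb R^{n\times n}$ from the values $(A^t)_{ij}$, $(i,j,t)\in\Omega$.

We write $m=pn^2T$ for the expected number of samples. In [1], a reweighted least squares method is shown to converge locally when $m\gtrsim c_s\mu_0rn\log(nT)$. Here $\mu_0$ is the incoherence of the block Hankel matrix of powers of $A$, and $c_s$ is a shape factor.

For orthogonal matrices and projections, $\mu_0$ reduces to the incoherence $\nu$ of $A$. For decaying spectra, the estimate in [1] loses a factor $T$, and this loss is inherent in $\mu_0$. If $A$ is positive semidefinite with nonzero eigenvalues $\mu_1,\dots,\mu_r\le1$, the definition of $\mu_0$ at $t=1$ gives
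$$c_s\mu_0rn\ \ge\ nT\sum_{k=1}^r(1-\mu_k^2).$$
For the heat kernel $e^{-\tau\mathcal L}$ of any normalized graph Laplacian $\mathcal L$, the right side is at least $\frac12(1-e^{-4\tau})n^2T$. Guarantees in terms of $\mu_0$ therefore give no exchange of space for time in this central example.

### B. Contribution

**Theorem I.1 (informal version).** *Let $A$ be diagonalizable, of rank $r$ and incoherence $\nu$. For every $T$, a polynomial-time algorithm recovers $A$ with high probability from $\nu rn$ uniform space-time samples, up to logarithmic factors.*

The guarantee is global and optimal up to these factors. Since $\nu r\le n$, about $n^2/T$ sensors per time step always suffice, however localized the eigenvectors are.

The algorithm finds the modes of $A$ in order of decreasing modulus, and it has to overcome two obstacles. First, the modes already found must be subtracted with exponentially increasing precision. We show that a suitable diagonal scaling makes their Hankel matrix incoherent while barely attenuating early times, and that this scaling can be tracked from the data. Second, the next modes may be concentrated on a few unknown nodes. We recover them by a completion method that learns a weight for each node.

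### C. Related Work

*1) Low-rank matrix completion:* the case $T=1$ is classical [2], [3], and the optimal rate $\nu rn\log n$ was recently attained [4], [5]. Coherent matrices can be completed from samples adapted to their leverage scores [6], and row weighting was proposed for uniform samples in [7]. Kelner et al. [8] complete an arbitrary low-rank matrix on most rows and columns, and repair the rest under a regularity condition. Proposition II.1 follows that plan, with a different algorithm and for circulant sampling patterns.

*2) Dynamical sampling:* exchanging spatial for temporal samples is the theme of dynamical sampling [9]. The closest work to ours is [1]. Fixed sensors and unknown initial states are considered in [10].

*3) Recovery of structured signals:* guarantees for sums of exponentials commonly depend on Hankel incoherence [11], on damping and separation [12], or on the Hankel condition number [13]. Undamped scalar signals without separation are treated in [14].

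*4) Techniques:* rescaling to flatten leverage scores goes back to Forster [15], and we use the reweighting argument of Cohen et al. [16]. We also use the log-determinant heuristic [17], Gauss–Newton completion [18], Gaussian windows from sparse Fourier transforms [19], and the passage from Rademacher complexity to fast rates [20]. Reusing randomness by rounding to a randomly shifted grid is an idea of Saks and Zhou [21].

### D. Outline

Section II introduces two low-rank embeddings and Section III the algorithm. Section IV states the main theorem, which is proved in Section V. The results of Section II are proved in the Appendix.

### E. Notation

$C$ and $\lesssim$ refer to absolute constants. The spectral, Frobenius, nuclear and maximum-entry norms are $\|\cdot\|$, $\|\cdot\|_F$, $\|\cdot\|_*$ and $\|\cdot\|_\infty$. The parts of a matrix $G$ with eigenvalues outside and inside the circle of radius $R$ are $G_{>R}$ and $G_{<R}$. We call this decomposition *splitting at $R$*.

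Let $\Pi_{\mathcal U}$ and $I_S$ be the orthogonal projections onto a subspace $\mathcal U$ and onto a set $S$ of coordinates. The leverage of $S$ is $\ell_S(\mathcal U)=\|I_S\Pi_{\mathcal U}\|_F^2$. We call $\mathcal U$ *$\gamma$-flat* if every coordinate has leverage at most $\gamma$. For a coordinate $a$ we have $\ell_a(\mathcal U)=\max_{u\in\mathcal U}u_a^2/\|u\|^2$. Hence leverage is monotone in $\mathcal U$, and for positive weight vectors $w\ge w'$,
$$\ell_a(w\,\mathcal U)\le(w_a/w'_a)^2\,\ell_a(w'\mathcal U).\tag{1}$$

## II. Two Low-Rank Embeddings

Throughout, $A$ is real, has rank $r\ge1$, and satisfies the following.

**Assumption II.1.** $A=V\Lambda V^{-1}$ over $\mathbb C$, with $\Lambda$ diagonal and $\|V\|\|V^{-1}\|\le\kappa$. The nonzero eigenvalues have moduli in $[1/\Gamma,\Gamma]$, where $\Gamma\ge e$. The row and column spaces of $A$ are $\beta$-flat, where $\beta=\nu r/n\le1$.

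With large absolute constants $C_1$ and then $C_0$, put
$$L=\log(C_0nT\kappa\log\Gamma),\qquad q=\lfloor T/14\rfloor,\qquad\gamma=C_1\beta L/T,$$
$$\delta=e^{-L^3},\qquad\zeta=e^{-L^4},\qquad h=\lceil20L^4\rceil.$$
We assume $T\ge CL$, so that $q\ge T/15$. Smaller $T$ is treated in Section V.

### A. Growing Modes and Weighted Hankel Matrices

Let $\mathcal H(G)$ be the matrix with blocks $G^{s+s'}$, $q\le s,s'<7q$. Its rows and columns are indexed by pairs $(i,s)$. A sample $(i,j,t)$ reveals all positions $((i,s),(j,s'))$ with $s+s'=t$.

**Lemma II.1 (Flat weights).** *Let $\lambda\ge1/(e\Gamma)$, and let $\mathcal U$ be the column or row space of $\mathcal H((A/\lambda)_{>1})$. There are weights $0<w\le1$ such that $w\,\mathcal U$ is $\gamma/8$-flat and*
$$w_{(i,s)}\ge e^{-O(L^2)}\quad\text{for all }i\text{ and all }s<4q.$$
*Moreover, $\log(1/w_{(i,s)})\lesssim L(L+T\log\Gamma)$ for all $(i,s)$.*

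Let $Y$ approximate a matrix of rank $k$. A *Gauss–Newton step* from $Y$ is the least squares fit to the observed entries over the tangent space to the rank-$k$ manifold at the best rank-$k$ approximation of $Y$.

**Lemma II.2 (Refinement).** *Fix a matrix $M$ of the size of $\mathcal H(G)$, of rank $k$, with $\gamma$-flat row and column spaces and $\sigma_k(M)\ge e^{-O(L^2)}$. If $p\ge C\gamma L^2$, the following holds with probability at least $1-e^{-L^2}$. Whenever $\|Y-M\|\le\epsilon\le\sqrt\delta$ and the observed entries of $M$ have errors at most $\epsilon'$, the Gauss–Newton step from $Y$ has error at most $e^{O(L^2)}(\epsilon^2+\epsilon')$.*

### B. Modes of Similar Modulus and Circulant Matrices

An array $z:\mathbb Z_q\to\mathbb R^{n\times n}$ defines a *circulant* matrix with blocks $z(u-u')$, and we identify the two. Its coordinates are grouped into $n$ *nodes* $\{i\}\times\mathbb Z_q$.

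**Definition II.1.** A subspace $\mathcal U$ is *$(b,K)$-spread* if, for every set $S$ of nodes, at most $b|S|$ of the $\dim\mathcal U$ singular values of $I_{S^c}|_{\mathcal U}$ are smaller than $1/K$. A matrix is $(b,K)$-spread if its row and column spaces are.

Let $g(u)=e^{-20hu^2/q^2}$, and identify $\mathbb Z_q$ with the integers in $(-q/2,q/2]$.

**Lemma II.3 (Windowing).** *Let $G=(A/\lambda)_{<e^{h/T}}$ and $2q\le t\le4q$. The array $g(u)G^{t+u}$ is entrywise within $\zeta/2$ of a real $(Ch\beta,2n\kappa)$-spread array $z$ with $\|z\|_\infty\le2\kappa e^h$.*

In the next result, $q\le T$ and $\zeta>0$ are arbitrary.

**Proposition II.1 (Circulant completion).** *Let $z$ be $(b,K)$-spread, with $b\ge1/n$ and $K\le e^L$. Let $y$ be a fixed array with $\|y-z\|_\infty\le\zeta$, whose entries are observed independently with probability $p\ge CbL^5/q$. Given $b,K,\zeta$ and a bound $R\ge\|z\|_\infty+\zeta$, an algorithm running in time polynomial in $n,q,L,\log(R/\zeta)$ returns $\hat z$ such that*
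$$\|\hat z-z\|_\infty\le e^{O(L^3)}\zeta$$
*with probability at least $1-e^{-L^2}$.*

## III. The Approach: Sweeping Through the Spectrum

Let $\mathrm{Round}_\delta$ round each entry to the nearest point of $\delta(\mathbb Z+x)$, with a fresh uniform $x\in[0,1]$. Draw $\theta$ uniformly from $[0,1]$, and put $\lambda_j=e^{-(j+\theta)/T}$ and $j_1=\lceil T\log\Gamma\rceil+2$.

At level $j$ we write $B=A/\lambda_j$. The algorithm keeps an estimate $Y$ of $\mathcal H(B_{>1})$ and diagonal weights $D_1,D_2$.

**Algorithm 1.** Start with $Y=0$ and $D_1=D_2=I$. For $j=-j_1,\dots,j_1-1$:

1. **Extrapolate backwards.** For $2q\le t\le7q$, take a block of $Y$ with $s+s'=t$ and $s,s'<4q$. Split it at $e^{ht/T}$ and call the outer part $F_t$. For $q\le t\le5q$, put $W_t=F_{t+q}F_{t+2q}^{+}F_{t+q}$.
2. **Complete.** For $2q\le t\le4q$, apply Proposition II.1 to $y(u)=g(u)(B^{t+u}-W_{t+u})$. Put $E_t=\mathrm{Round}_{\delta^2}(\hat z(0)+W_t)$.
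3. **Move the radius.** Split $E_t$ at $1$ and at $e^{-t/T}$. Products of at most seven inner parts give estimates of $(B_{<1})^t$ and $(B_{<e^{-1/T}})^t$ for $2q\le t\le14q$. Add the first minus the second to the blocks of $Y$ with $s+s'=t$, and multiply these blocks by $e^{t/T}$.
4. **Reweight.** Replace each weight $w$ by $\min(1,2w)$. Consider the left and right singular spaces of $D_1YD_2$ for singular values above $\sqrt\delta$. While some coordinate has leverage above $3\gamma/4$ in one of them, halve its weight.
5. **Refine.** Subtract the estimate of $(B_{<e^{-1/T}})^t$ from the samples of $B^t$, and multiply by $e^{t/T}$ and by the weights. With these data, take one Gauss–Newton step from $D_1YD_2$ and apply $\mathrm{Round}_\delta$. The result is the new $D_1YD_2$.

Finally, repeat Gauss–Newton steps with the exact samples of $(A/\lambda_{j_1})^t$. With $Y_t$ the rank-$r$ truncation of a block of $Y$ with $s+s'=t$, return $\hat A=\lambda_{j_1}Y_{2q+1}Y_{4q}^+Y_{2q}$.

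The same set $\Omega$ is used at every level. The two roundings make this reuse legitimate.

## IV. Main Results

### A. Global Recovery

Running times count arithmetic operations, with singular value and spectral decompositions as polynomial-time primitives.

**Theorem IV.1.** *Let $A$ satisfy Assumption II.1 with known $\beta,\kappa,\Gamma$, and let $T\ge1$. Suppose that*
$$m\ \ge\ \min\{C\nu rn\,L^9,\ n^2T\},\qquad L=\log(C_0nT\kappa\log\Gamma).$$
*For every $\epsilon\in(0,1)$, a randomized algorithm returns $\hat A$ with $\|\hat A-A\|\le\epsilon$, with probability at least $1-1/(nT)$. Its running time is polynomial in $n,T,\log\kappa,\log\Gamma$ and $\log(1/\epsilon)$.*

The number of samples does not depend on $\epsilon$.

### B. Examples and Discussion of Sample Complexity

*a) Normal operators.* Here $\kappa=1$. In particular, for fixed $\tau$, the heat kernel $e^{-\tau\mathcal L}$ of every weighted graph is recovered from $O(n^2\log^9(nT))$ samples. Its rank-$r$ truncation needs $O(\nu rn\log^9(nT))$.

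*b) Random walks.* Let $A=D^{-1}W$ for a simple graph without isolated vertices. Conjugation by $D^{1/2}$ makes $A$ symmetric, so $\kappa\le\sqrt n$. The product of the nonzero eigenvalues is a nonzero integer multiple of $1/\det D$, so we may take $\Gamma=n^n$. Again $O(n^2\log^9(nT))$ samples suffice.

*c) Perturbations of arbitrary operators.* Let $A=A_0+\tau G$, where $\|A_0\|\le1$, $\tau\in(0,1)$, and $G$ has independent $N(0,1/n)$ entries. With probability at least $0.98$ we have $\kappa\lesssim n^3\tau^{-3/2}$ [22], $\|A^{-1}\|\lesssim n/\tau$ [23], and $\|A\|\lesssim1$. On this event $O(n^2\log^9(nT/\tau))$ samples suffice, whatever $A_0$ is.

*d) Optimality.* Let $A$ be the orthogonal projection onto $r$ sign vectors with disjoint supports of size $n/(\nu r)\ge2$. Then $A^t=A$. A given node of a support meets at most $2m/(\nu rn)$ samples inside its block on average. If it meets none, its sign cannot be determined. Hence $m\gtrsim\nu rn$ is necessary.

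**Remark IV.1.** The samples in Theorem IV.1 are exact, and high precision is unavoidable for general spectra. For a diagonal $A$ with entries in $[1/4,1/2]$, a diagonal entry is typically first observed at a time of order $1/p$, when it is exponentially small in $1/p$.

## V. Proof of Theorem IV.1

If $p=1$, then $A$ is observed. If $T<CL$, apply Proposition II.1 with $q=1$ and sufficiently small $\zeta$ to $A$, which is $(2\beta,2)$-spread. Otherwise $p\ge C\beta L^9/T$, and we use Algorithm 1.

**Splitting is stable.** Except with probability $2n(nT)^{-4}$, every nonzero eigenvalue $\mu$ of $A$ satisfies $\mathrm{dist}(T\log|\mu|+\theta,\mathbb Z)\ge(nT)^{-4}$. Assume this.

Each matrix that the algorithm splits at a radius $R$ approximates a power $G$ of $B$ or of $B_{>1}$. We have $R\ge1/e$, and $\|(\omega-G)^{-1}\|\le e^{O(L)}/R$ on $|\omega|=R$. Apply the resolvent identity to
$$G_{<R}=\frac1{2\pi i}\oint\omega(\omega-G)^{-1}d\omega.$$
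A perturbation of size $\eta\le\sqrt\delta$ then changes both parts by at most $e^{O(L)}\eta$, however large $\|G\|$ is. It also preserves the rank of the outer part.

**The ideal run.** Replace the two quantities that are rounded by their exact values: $B^t$ in Step 2, and the weighted Hankel matrix of level $j+1$ in Step 5. The resulting *ideal run* does not depend on $\Omega$. We claim that it satisfies the following at every level.

- **(I1)** $\|D_1(Y-\mathcal H(B_{>1}))D_2\|_\infty\le\delta$.
- **(I2)** $D_1\ge w$ for every $0<w\le1$ that makes the column space of $\mathcal H(B_{>1})$ $\gamma/8$-flat. The same holds for $D_2$ and the row space.

Both hold initially, when $B_{>1}=0$, and Step 5 restores (I1) by definition. It remains to follow (I2) through one level.

Write $B'=e^{1/T}B$. The estimates of Step 3 have errors $e^{O(L)}\delta^2$, because each exact factor has norm at most $\kappa$. Throughout Step 4, therefore,
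$$\|D_1(Y-\mathcal H(B'_{>1}))D_2\|_\infty\lesssim\delta.\tag{2}$$

Let $\mathcal U,\mathcal U'$ be the old and new column spaces. The vector $v_{(i,s)}=e^{s/T}\in[1,2]$ satisfies $v\,\mathcal U\subset\mathcal U'$. If $w\le1$ makes $\mathcal U'$ $\gamma/8$-flat, then $wv/2$ does so for $\mathcal U$, whence $D_1\ge w/2$. The same applies to $D_2$. Thus (I2) holds for the new level after the doubling.

As long as (I2) holds, Lemma II.1 bounds the weights of the first block from below. The nonzero singular values of $(B'_{>1})^{2q}$ are at least $1/\kappa$. Those of
$$M=D_1\mathcal H(B'_{>1})D_2$$
are therefore at least $e^{-O(L^2)}$. By (2), Step 4 finds the rank of $M$, and finds its leverages to within $\gamma/4$.

Consequently, a coordinate that is halved has true leverage above $\gamma/2$. By (1), its weight exceeds twice that of any $w$ in (I2). Halving thus preserves (I2). By the last assertion of Lemma II.1, Step 4 ends after polynomially many halvings. At that point $M$ has $\gamma$-flat row and column spaces.

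**Extrapolation gains precision.** Put $U=B_{>e^{h/T}}$. By (I1), (I2) and stable splitting, $F_t$ has the rank of $U$, and $\|F_t-U^t\|\le\eta:=e^{O(L^2)}\delta$.

Let $J$ be $U^{-q}$ on the range of $U$ and zero on its kernel. Then $\|J\|\le\varrho:=\kappa e^{-hq/T}$. With $G=F_{t+2q}$ we have $\|G^+\|\le2\varrho$ and
$$F_{t+q}=JG+N_1=GJ+N_2,\qquad\|N_1\|,\|N_2\|\le2\eta.$$
Hence
$$W_t=JGJ+JGG^+N_2+N_1G^+GJ+N_1G^+N_2.$$
Since $JU^{t+2q}J=U^t$, we get $\|W_t-U^t\|\le C\varrho\eta\le\zeta/2$.

**The actual run equals the ideal run.** Feed each of the $e^{O(L)}$ calls in Steps 2 and 5 with its input from the ideal run. These inputs are independent of $\Omega$.

In Step 2, the last bound and Lemma II.3 verify the hypotheses of Proposition II.1 with $b=Ch\beta$. The value before rounding is thus within $e^{O(L^3)}\zeta\le\delta^3$ of $B^t$. In Step 5, Lemma II.2 and (2) put the value before rounding within $e^{O(L^2)}\delta^2$ of $M$. All calls succeed except with probability $e^{O(L)-L^2}$.

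An exact entry lies within these errors of a rounding boundary with probability at most $e^{O(L^2)}\delta$, and there are $e^{O(L)}$ entries in total. Outside all these events, the two runs coincide by induction. The total failure probability is at most $1/(nT)$.

**Conclusion.** At level $j_1$ we have $B_{>1}=B$. On the event of Lemma II.2 already used, Gauss–Newton steps with exact data converge quadratically. The identity
$$B=B^{2q+1}(B^{4q})^+B^{2q}$$
involves matrices whose nonzero singular values lie in $[1/\kappa,\ \kappa(e\Gamma^2)^T]$. Polynomially many steps therefore give accuracy $\epsilon$. ∎

## VI. Conclusion & Outlook

For diagonalizable operators, uniform space-time samples replace spatial samples one for one, up to logarithmic factors and for every spectrum. Three questions remain open. The exponent $9$ is not optimized. The theorem does not cover defective operators, and it weakens when $\kappa$ is exponentially large. Finally, it concerns a new algorithm, so it does not settle the global convergence of the method in [1].

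## Appendix

We often use the following fact. If $\mathcal W$ has a subspace of codimension at most $k$ on which $\|I_Su\|\le\eta\|u\|$, then an adapted orthonormal basis gives
$$\ell_S(\mathcal W)\le k+\eta^2\dim\mathcal W.\tag{3}$$

### A. Proof of Lemma II.1

By transposition it suffices to treat the column space. With $G=(A/\lambda)_{>1}$, it consists of the vectors $(G^sx)_s$ with $x\in\operatorname{ran}G$. For $s\le s'$,
$$\|G^sx\|\le\kappa\|G^{s'}x\|.\tag{4}$$

Start from $w=1$, and repeatedly halve a weight whose leverage exceeds $\gamma/8$. By (1), every coordinate with weight below $1$ has leverage above $\gamma/32$ at all times. We bound the weights at an arbitrary moment of this process.

Put $N=6qn$, $J=\lceil\log_2N\rceil$, $d=\lfloor3q/J\rfloor\gtrsim T/L$ and $s_j=7q-jd$. For $K>1$ let
$$Z_j=\{(i,s):\ s<s_j,\ w_{(i,s)}<K^{-j}\}.$$
For some $s\in[s_{j+1},s_j)$, the set $S=\{i:(i,s)\in Z_j\}$ has at most $|Z_j|/d$ elements. Since $\operatorname{ran}G$ is $\beta$-flat, we have $\|I_{S^c}G^sx\|^2\ge\frac12\|G^sx\|^2$ on a subspace of codimension at most $2\beta|S|$.

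On that subspace, the weighted vector has squared norm at least $\frac12K^{-2j}\|G^sx\|^2$. By (4), its part on $Z_{j+1}$ has squared norm at most $T\kappa^2K^{-2j-2}\|G^sx\|^2$. Now (3) gives
$$\frac{\gamma}{32}|Z_{j+1}|\le\frac{2\beta}{d}|Z_j|+\frac{2nT\kappa^2}{K^2}.$$
For large $C_1$ and a suitable $K=e^{O(L)}$, this yields $|Z_{j+1}|\le(|Z_j|+1)/4$. Hence $Z_J$ is empty, and the weights with $s<4q$ are at least $K^{-J}=e^{-O(L^2)}$.

With $\kappa(e\Gamma^2)^T$ in place of $\kappa$, inequality (4) holds for all $s,s'$. The same argument without the restriction $s<s_j$ then gives the stated bound on all weights. In particular, the process terminates. ∎

### B. Proof of Lemma II.2

Let $\mathcal T$ be the tangent space at $M$, and let $U,V$ be orthonormal bases of the column and row spaces. Let $P_c$ restrict to the positions revealed by $c=(i,j,t)$. These positions lie in distinct rows and distinct columns.

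Write $Z\in\mathcal T$ as $UZ_1^\top+Z_2V^\top$ with $\|Z\|_F^2=\|Z_1\|_F^2+\|Z_2\|_F^2$. Flatness gives $\|P_c(UZ_1^\top)\|_F^2\le\gamma\|Z_1\|_F^2$, and likewise for the other term. Hence $\|\Pi_{\mathcal T}P_c\Pi_{\mathcal T}\|\le2\gamma$. Since $\sum_cP_c=I$, the matrix Chernoff inequality [24] gives
$$\|P_\Omega Z\|_F^2\ge\tfrac p2\|Z\|_F^2\qquad(Z\in\mathcal T),$$
except with probability $(nT)^2e^{-p/(16\gamma)}$.

Let $\Pi_1,\Pi_2$ project onto the leading $k$ singular vectors of $Y$. Then $\|(I-\Pi_1)M\|$ and $\|M(I-\Pi_2)\|$ are at most $2\epsilon$. The two tangent projections thus differ by $O(\epsilon/\sigma_k(M))$, and the displayed bound holds with $p/4$ on the tangent space of the step.

Writing $M=MM^+M$ shows that the component $(I-\Pi_1)M(I-\Pi_2)$ outside that space has norm at most $4\epsilon^2/\sigma_k(M)$. The least squares error is therefore at most $CnTp^{-1/2}(\epsilon^2/\sigma_k(M)+\epsilon')$. ∎

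### C. Proof of Lemma II.3

Write $G=\sum_\mu\mu P_\mu$ with spectral projections $P_\mu$. Eigenvalues with $|\mu|<e^{-2h/T}$ contribute at most $\kappa e^{-2h/15}$, and we discard them.

Write each remaining eigenvalue as $\mu=e^{(a+2\pi i\varphi)/q}$, where $|a|\le h$. With $H=20h$, Poisson summation gives
$$\sum_{k\in\mathbb Z}g(u+kq)\mu^{u+kq}=\sqrt{\pi/H}\sum_{\xi\in\mathbb Z}e^{(a+2\pi i(\varphi-\xi))^2/(4H)}e^{2\pi i\xi u/q}.$$
Let $f_\mu(u)$ be the part of the right side with $|\xi-\varphi|\le H$. Gaussian tail bounds on both sides give $|f_\mu(u)-g(u)\mu^u|\lesssim e^{-4h}$. Since $|\mu^t|\le e^h$, the array $z=\sum_\mu\mu^tf_\mu P_\mu$ has the required accuracy and size. It is real by conjugation symmetry.

The Fourier transform on $\mathbb Z_q$ commutes with $I_S$ and block-diagonalizes $z$. The block at frequency $\xi$ has its columns in $\mathcal U_\xi$, the sum of the eigenspaces with $\varphi$ within $H$ of $\xi$ modulo $q$. Let $\mathcal E_\xi\subset\mathcal U_\xi$ be the singular subspace of $I_{S^c}|_{\mathcal U_\xi}$ for singular values below $1/(2n\kappa)$. It suffices to show that $\sum_\xi\dim\mathcal E_\xi\lesssim H\beta|S|$.

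Partition $\mathbb Z_q$ into $O(H)$ classes whose members are more than $2H$ apart. Within a class, the spaces $\mathcal U_\xi$ involve disjoint sets of eigenvalues. So any $x=\sum x_\xi$ with $x_\xi\in\mathcal E_\xi$ has at most $n$ nonzero terms, each of norm at most $\kappa\|x\|$. Hence $\|I_{S^c}x\|\le\|x\|/2$.

By flatness of $\operatorname{ran}A$, this direct sum has dimension at most $\frac43\beta|S|$. Summing over the classes proves the claim. The row space is treated in the same way. ∎

### D. A Null Space Inequality

The rest of the Appendix proves Proposition II.1. Put $N=nq$. All weights are now constant on nodes, $\ell_i$ denotes the leverage of node $i$, and $U_i$ denotes the $q$ rows of $U$ at node $i$. The symbol $\varepsilon$ is a small absolute constant, fixed in Appendix F.

**Lemma A.1.** *Fix a subspace $\mathcal V_0$ with node leverages at most $\rho$, and let $\Omega$ have rate $p\ge C\varepsilon^{-1}\rho L^4/q$. With probability at least $1-e^{-2L^2}$, every circulant $\Delta=UV^\top$ with all $\|U_i\|_F^2,\|V_j\|_F^2\le\rho$ satisfies*
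$$\|\Delta\|_F^2\le\varepsilon\big(\|U\|_F^2+\|V-[\Pi_{\mathcal V_0},0]\|_F^2\big)+CN^2\max_{c\in\Omega}\Delta_c^2.\tag{5}$$
*Here $U,V$ have at least $N$ columns, and $\Delta_c$ is the array entry at $c=(i,j,u)$.*

*Proof.* Scaling $U$ up only strengthens the assertion, so assume $\|U\|_F^2\ge\rho$. Put $P=V-[\Pi_{\mathcal V_0},0]$. For $\tau\in[\rho,5n\rho]$, let $\mathcal C_\tau$ be the class of these $\Delta$ with $\|U\|_F^2+\|P\|_F^2\le\tau$. Their entries are at most $\rho/q$ in absolute value.

Fix a set $S$ of indices $c$ and independent random signs $x_c$. Let $G$ be the circulant with entries $x_c$ on $S$ and zero elsewhere, so that $\sum_Sx_c\Delta_c=\langle G,\Delta\rangle/q$. Let $a_i$ and $b_j$ count the indices of $S$ at row node $i$ and at column node $j$. Write $G=G_1+G_2$, where $G_1$ holds the indices with $a_i\ge b_j$.

Both matrix variances of $\operatorname{diag}(a)^{-1/2}G_1$ are at most $1$. Its expected norm is thus $O(\sqrt L)$ by the matrix Rademacher bound [24]. Since $\|\operatorname{diag}(a)^{1/2}U\|_F^2\le\rho|S|$,
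$$\mathbb E\sup\langle G_1,UP^\top\rangle\lesssim\sqrt{L\rho\tau|S|}.$$
The same holds for $G_2$, because $\|P_j\|_F^2\le4\rho$. Also $\mathbb E\|G\Pi_{\mathcal V_0}\|_F^2\le\rho|S|$. Altogether,
$$\mathbb E\sup_{\mathcal C_\tau}\sum_Sx_c\Delta_c\lesssim\sqrt{L\rho\tau|S|}/q.$$
If $S$ is shattered with margin $t$, the left side is at least $t|S|$. The fat-shattering dimension of $\mathcal C_\tau$ at scale $t$ is therefore $O(L\rho\tau/(qt)^2)$.

We use the following theorem from [25]. A class of $[0,1]$-valued functions on $k$ points, with fat-shattering dimension $d$ at scale $\eta/4$, has a uniform $\eta$-net of log-cardinality $O((1+d)\log^2(2k/\eta))$. For $\sqrt{\varepsilon\rho}/(4N)\le t\le\rho/q$, it gives a $t/4$-net of $\mathcal C_\tau$ of log-cardinality $O(L^3\rho\tau/(qt)^2)$.

A fixed set of $k$ indices misses $\Omega$ with probability at most $e^{-pk}$. Apply this to the sets $\{|f|\ge3t/4\}$ for $f$ in the net. Except with probability $e^{-L^3}$, every $\Delta\in\mathcal C_\tau$ with $\max_\Omega|\Delta_c|<t/2$ then satisfies
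$$\#\{c:|\Delta_c|\ge t\}\lesssim\frac{L^3\rho\tau}{pq^2t^2}.$$
Take a union bound over the $O(L)$ dyadic values of each of $t$ and $\tau$. Summing over $t$ in $\|\Delta\|_F^2=q\sum_c\Delta_c^2$ gives (5). ∎

### E. A Reweighted Local Search

The inputs are prices $\gamma_1,\gamma_2$, a tolerance $\iota\le\min(\gamma_1,\gamma_2)/4$, a scale $a>0$, a box of circulant matrices, and a subspace $\mathcal V_0$ with node leverages at most $\gamma_2/2$. Let $V_0$ be an orthonormal basis of $\mathcal V_0$.

The variables are $Y$ in the box and node weights $D_1=(d_i)$, $D_2=(d'_j)$ in $\{1,\frac12,\frac14,\dots\}$. Put
$$\mathcal V=D_2\mathcal V_0,\qquad X=a^{-1}D_1YD_2(I-\Pi_{\mathcal V}),\qquad F(X)=\sum_k\log(1+\sigma_k(X)),$$
$$\Phi=F(X)+\tfrac12\log\det(V_0^\top D_2^2V_0)-\gamma_1\sum_i\log d_i-\gamma_2\sum_j\log d'_j.$$
Let $P=(I+(XX^\top)^{1/2})^{-1/2}$ and $Q=(I+(X^\top X)^{1/2})^{-1/2}$. The *score* of row node $i$ is $\operatorname{tr}I_i(I-P^2)$. The score of column node $j$ is $\operatorname{tr}I_j(I-Q^2)+\ell_j(\mathcal V)$.

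Start with unit weights. There are two kinds of moves:

- halve one weight, or double one that is below $1$;
- replace $Y$ by a $Y'$ that minimizes $\|PX'Q\|_*$ over the box to within $\iota$, where $X'$ is formed from $Y'$ as $X$ is from $Y$.

The second move is a convex program, solvable by the ellipsoid method. Stop when no move lowers $\Phi$ by at least $\iota$.

By Cauchy–Binet and Jensen's inequality, the determinant term is at least $\sum_j\ell_j(\mathcal V_0)\log d'_j$. So $\Phi$ is at least half of its price terms, and in particular is nonnegative. The number of moves and the logarithms of the weights are therefore polynomially bounded.

**Lemma A.2.** *At termination:*

1. *A node of price $\gamma_k$ has score at most $3\gamma_k$, and score at least $\gamma_k/4$ if its weight is below $1$.*
2. *$\|PX'Q\|_*\ge\|PXQ\|_*-2\iota$ for every $Y'$ in the box.*

*Proof.* First,
$$F(UV^\top)\le\tfrac12\log\det(I+UU^\top)+\tfrac12\log\det(I+VV^\top),\tag{6}$$
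with equality for the balanced factorization from the SVD. To see this, rotate so that $UV^\top$ is diagonal and nonnegative. Then apply Cauchy–Binet and Cauchy–Schwarz to $[I,U][I,V]^\top$.

Multiply by $c$ the weight of a node with score $\ell$. This scales the corresponding rows or columns of $X$. For columns it is followed by a projection, which cannot increase $F$. By (6) and concavity of $\log\det$, the change in $\Phi$ is at most $(c^2-1)\ell/2-\gamma_k\log c$. Taking $c=\frac12$ and $c=2$ proves the first claim.

For the second, write $PX'Q=UV^\top$ with $\|U\|_F^2=\|V\|_F^2=\|PX'Q\|_*$. Apply (6) to $P^{-1}U$ and $Q^{-1}V$, and linearize the two terms at $P^{-2}$ and $Q^{-2}$. This gives $F(X')-F(X)\le\|PX'Q\|_*-\|PXQ\|_*$, from which the claim follows. ∎

### F. Completion on Most Nodes

**Lemma A.3.** *(i) For every subspace $\mathcal W$ there are node weights $0\le\Theta\le I$ and a matrix $0\preceq J\preceq I$ that fixes $\Theta\mathcal W$ pointwise, with $\|J\|_F^2\le\dim\mathcal W$ and $\|J_j\|_F^2\le\rho/2$. The last bound is an equality wherever $\Theta_j<1$.*

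*(ii) Let $0\le\Theta\le I$ equal $1$ outside $S$, and let $0\preceq J\preceq I$ fix $\Theta\mathcal V$ pointwise. Then*
$$\|J-\Pi_{\mathcal V}\|_F^2\le\|J\|_F^2-\dim\mathcal V+2\ell_S(\mathcal V).$$

*Proof.* (i) Let $W$ be an orthonormal basis of $\mathcal W$. For $t>0$, minimize $\log\det(W^\top\Theta^2W+tI)-\rho\sum_j\log\Theta_j$ over $0<\Theta\le I$. At the minimum, the matrix
$$H_t=\Theta W(W^\top\Theta^2W+tI)^{-1}W^\top\Theta$$
has trace at most $\rho/2$ on each node, with equality where $\Theta_j<1$. Also $\|(I-H_t)\Theta W\|\le\sqrt t$. Take a convergent subsequence as $t\to0$, and let $J=\lim H_t^{1/2}$.

(ii) The left side equals $\|J\|_F^2-\dim\mathcal V+2\operatorname{tr}\Pi_{\mathcal V}(I-J)\Pi_{\mathcal V}$. Now use $(I-J)\Pi_{\mathcal V}=(I-J)(I-\Theta)\Pi_{\mathcal V}$. ∎

**Lemma A.4.** *Assume (5), $\gamma_2\le\gamma_1\le\varepsilon\rho$, and $\ell_j(\mathcal V_0)\le\varepsilon\gamma_2$ for all $j$. Suppose the box has width at most $2\zeta'$ on $\Omega$ and contains $M=M_0+M_1+M_2$. Here the rows of $M_0$ lie in $\mathcal V_0$, and $M_2$ is supported on a set $Z$ of column nodes. Put*
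$$\chi=\operatorname{rank}M_1+\gamma_2|Z|+\iota,\qquad a=N\zeta'/\sqrt\iota.$$
*Then the output $Y$ is entrywise within $O(a\sqrt\chi)$ of $M$, outside $O(\chi/\gamma_1)$ row nodes and $O(\chi/\gamma_2)$ column nodes.*

*Proof.* Implied constants do not depend on $\varepsilon$. Write $X=X_++X_-$, where $X_+$ has the singular values above $1$. Put
$$k=\operatorname{rank}X_+,\qquad s=\|X_-\|_*,\qquad\xi=\varepsilon(k+s)+\chi.$$
We will show that $k+s\lesssim\xi$.

Let $A_1,A_2$ be the sets of row and column nodes with weight below $1$. Lemma A.3(ii) gives $\|\Pi_{\mathcal V}-\Pi_{\mathcal V_0}\|_F^2\le2\varepsilon\gamma_2|A_2|$, so $\ell_{A_2}(\mathcal V)\le6\varepsilon\gamma_2|A_2|$. Lemma A.2 then gives
$$\gamma_1|A_1|+\gamma_2|A_2|+\|\Pi_{\mathcal V}-\Pi_{\mathcal V_0}\|_F^2\lesssim k+s.\tag{7}$$

*Step 1: the error is small after cutoffs.* Put $\mathcal W=\mathcal V+\operatorname{row}(M_1D_2)$. Apply Lemma A.3(i) to $I_{Z^c}(\mathcal W+\operatorname{row}X_+)$ to get $\Theta$ and $J$. Put $S=\{j:\Theta_j<1\}$, $B_2=S\cup Z$ and $\Theta_2=\Theta I_{Z^c}$. By Lemma A.3,
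$$\|J-\Pi_{\mathcal V}\|_F^2\le k+\chi+6\gamma_2|B_2|,\qquad\tfrac\rho2|S|\le2\|J-\Pi_{\mathcal V}\|_F^2+6\gamma_2|S|.$$
Hence $\rho|S|\lesssim k+\chi$, and
$$\gamma_2|B_2|\lesssim\xi,\qquad\|J-\Pi_{\mathcal V}\|_F^2\lesssim k+\chi.\tag{8}$$

Let $E=D_1(M-Y)D_2/a$. The rows of $(E+X_-)\Theta_2$ are fixed by $J$. Choose the largest node weights $\Theta_1\le I$ for which $R=\Theta_1(E+X_-)\Theta_2$ has all $\|R_i\|_F^2\le\rho/2$. Let $B_1$ be the set of nodes where $\Theta_1<1$.

Take a balanced factorization $X_-=U_-V_-^\top$. The squared node norms of $U_-$ and $V_-$ are at most twice the scores. So (5) applies to the circulant matrix
$$\Delta=\Theta_1E\Theta_2=[R,\ -\Theta_1U_-]\,[J,\ \Theta_2V_-]^\top.$$
With (7), (8) and $\|R\|_F^2\le2\|\Delta\|_F^2+2s$, it gives
$$\|\Delta\|_F^2\lesssim\xi,\qquad\|R\|_F^2\lesssim s+\xi,\qquad\gamma_1|B_1|\le2\varepsilon\|R\|_F^2\lesssim\xi.\tag{9}$$
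In particular, $B_1$ and $B_2$ have total score $O(\xi)$.

*Step 2: $k\lesssim\xi$.* Let $\mathcal G$ consist of the vectors that are orthogonal to $\mathcal W$ and vanish on $B_2$. Then $\mathcal G^\perp$ is the orthogonal sum of the coordinate space of $B_2$ and $\mathcal W'=I_{B_2^c}\mathcal W$. Lemma A.3(ii) gives $\|\Pi_{\mathcal W'}-\Pi_{\mathcal V}\|_F^2\lesssim\xi$. Since $\operatorname{row}X_+\perp\mathcal V$,
$$\|\Pi_{\mathcal G^\perp}\Pi_{\operatorname{row}X_+}\|_F^2\lesssim\xi.$$

So $\operatorname{row}X_+$ has a subspace of codimension $O(\xi)$ whose unit vectors are within $1/10$ of $\mathcal G$. Projecting it onto $\mathcal G$ gives a subspace of the same dimension whose unit vectors are within $1/9$ of $\operatorname{row}X_+$. Because $\ell_{B_1}(\operatorname{col}X_+)\lesssim\xi$, another $O(\xi)$ linear conditions ensure $\|I_{B_1}X_+x\|\le\|X_+x\|/10$.

For $x\in\mathcal G$ we have $\Delta x=-\Theta_1Xx$. Unit vectors of the resulting subspace therefore satisfy
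$$\|\Delta x\|\ge0.9\|X_+x\|-\|X_-x\|\ge0.9\cdot\tfrac89-\tfrac19>\tfrac12.$$
The dimension of this subspace is thus at most $4\|\Delta\|_F^2\lesssim\xi$. It is also at least $k-O(\xi)$.

*Step 3: $s\lesssim\xi$.* The matrix $Y'=Y+\Theta_1(M-Y)\Theta_2$ lies in the box, and
$$X'=X_++\big(X_--\Theta_1X_-\Theta_2+R(J-\Pi_{\mathcal V})\big)(I-\Pi_{\mathcal V}).$$
The score bounds on $B_1$ and $B_2$ give $\|X_--\Theta_1X_-\Theta_2\|_*\lesssim\sqrt{s\xi}$. By (8), (9) and Step 2, $\|R(J-\Pi_{\mathcal V})\|_*\lesssim\sqrt{(s+\xi)\xi}$.

On the other hand, $\|PXQ\|_*\ge\|PX_+Q\|_*+s/2$. Lemma A.2 now yields $s\lesssim\iota+\sqrt{(s+\xi)\xi}$, so $s\lesssim\xi$.

For small $\varepsilon$, Steps 2 and 3 give $k+s+\xi\lesssim\chi$. Outside the row nodes $A_1\cup B_1$ and the column nodes $A_2\cup B_2$ we have $M-Y=a\Delta$. The lemma follows from (7)–(9). ∎

### G. Proof of Proposition II.1

Let $M$ be the circulant of $z$. By thinning, split the sample into $O(L)$ independent samples of rate $p/O(L)$. For a small absolute constant $\eta\le\varepsilon/6$, put
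$$\iota=b,\quad\alpha_1=b/\eta,\quad\alpha_2=b/\eta^2,\quad\gamma_2=b/\eta^3,\quad\gamma_1=b/\eta^4,\quad\rho=b/\eta^5.$$
The constants in the node counts below do not depend on $\eta$.

Suppose a circulant $Y$ is entrywise within $\tau\ge\zeta$ of $M$ outside $k_1$ row nodes and $k_2$ column nodes. These *bad* nodes are unknown. Let $k\ge\max(1,k_1,k_2)$. Using one fresh sample, we construct an estimate with
$$\tau'=e^{O(L^2)}\tau,\qquad k_1'\le C\eta k,\qquad k_2'\le C(\eta k+k_2).\tag{10}$$

*Step 1: flatten $Y$.* Run the local search with the box $\{Y\}$, $\mathcal V_0=0$, prices $\alpha_1,\alpha_2$ and scale $a=N^2\tau/b$. This gives $D_1,D_2$ and $X=D_1YD_2/a$. Put $\omega=\alpha_1k+\alpha_2k_2$. We claim that all weights are at least $w_0=e^{-O(L^2)}$, except on $O(\omega/\alpha_1)$ row nodes and $O(\omega/\alpha_2)$ column nodes.

The identity
$$\frac{\sigma}{1+\sigma}=\frac2\pi\int_0^\infty\frac{\sigma^2}{\sigma^2+t^2}\,\frac{dt}{1+t^2}$$
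expresses row scores as averages of the ridge leverages $\operatorname{tr}X_i(X^\top X+t^2I)^{-1}X_i^\top$, and similarly for columns. Deleting rows therefore does not lower the remaining row scores. Deleting columns does not raise any row score. Since row and column scores have the same total, it lowers that total by at most the deleted column scores.

Let $Z_j$ be the set of row nodes with weight below $K_1^{-j}$, where $K_1=2K\sqrt{Nn}$. Delete the bad columns, and then the bad rows. The total score of $Z_{j+1}$ drops by at most $3\omega$.

The remaining matrix is within $b/N$ in spectral norm of one with columns in $\mathcal W=D_1I_{\rm good}\operatorname{col}M$. Its score on $Z_{j+1}$ is thus at most $2\ell_{Z_{j+1}}(\mathcal W)+2b$. Apply Definition II.1 to the union of $Z_j$ and the bad row nodes. By (3),
$$\ell_{Z_{j+1}}(\mathcal W)\le b(|Z_j|+k_1)+N(K/K_1)^2.$$

Lemma A.2 now gives $\alpha_1|Z_{j+1}|/4\le2b|Z_j|+O(\omega)$, so $|Z_{j+1}|\le|Z_j|/2+O(\omega/\alpha_1)$. Iterating $\lceil\log_2(n/\eta)\rceil$ times proves the claim for rows. The same argument with $\alpha_2$ proves it for columns.

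*Step 2: extract a flat subspace.* Let $\mathcal V_0=\operatorname{row}X_+$. Its node leverages are at most $6\alpha_2\le\varepsilon\gamma_2$. Let $S$ be the set of row nodes that are bad or have weight below $w_0$, so that $|S|\lesssim\omega/\alpha_1$.

Let $G$ be the pseudoinverse of $I_{S^c}\Pi_{\operatorname{col}M}$ with its singular values below $1/K$ removed. Then $G$ is circulant, $\|G\|\le K$, and
$$MD_2=GI_{S^c}MD_2+M_1,\qquad\operatorname{rank}M_1\le b|S|\lesssim\eta\omega.$$
The circulant $M_0=aGI_{S^c}D_1^{-1}X_+$ has its rows in $\mathcal V_0$. On the good columns it is within $K(a/w_0+N\tau)$ of $GI_{S^c}MD_2$. Let $M_2$ be the difference $GI_{S^c}MD_2-M_0$ restricted to the bad columns. Then $M_0+M_1+M_2$ is entrywise within $\zeta'=e^{O(L^2)}\tau$ of both $MD_2$ and $yD_2$.

*Step 3: complete.* The subspace $\mathcal V_0$ is independent of the fresh sample, so Lemma A.1 applies. Use Lemma A.4 with the box of circulants that are bounded by $R+\zeta'$ and lie within $\zeta'$ of $yD_2$ on that sample. Here
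$$\chi\lesssim\eta\omega+\gamma_2k_2+b\lesssim\gamma_2(\eta k+k_2).$$
Multiply the output by $D_2^{-1}$ and clip its entries to $[-R,R]$. Count the $O(\omega/\alpha_2)=O(\eta k+k_2)$ column nodes of weight below $w_0$ as bad. This proves (10).

*Iteration.* Apply (10), and then apply it to the transpose. Both counts become at most $3C^2\eta k$, which is at most $k/2$ for small $\eta$. Start with $Y=0$, $k=n$ and $\tau=\zeta$. After $\lfloor\log_2n\rfloor+1$ double rounds no bad node remains, and the error is $e^{O(L^3)}\zeta$. The failure probability is $O(L)e^{-2L^2}\le e^{-L^2}$. ∎

## References

[1] C. Kümmerle, M. Maggioni, S. Tang, "Learning transition operators from sparse space-time samples," arXiv:2212.00746.

[2] E. Candès, T. Tao, "The power of convex relaxation: near-optimal matrix completion," *IEEE Trans. Inf. Theory*, 2010.

[3] Y. Chen, "Incoherence-optimal matrix completion," *IEEE Trans. Inf. Theory*, 2015.

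[4] E. Hariri, "Optimal matrix completion," arXiv:2611.40571.

[5] H. Yan et al., "Achieving order-optimal matrix completion via nuclear norm minimization," arXiv:2612.05894.

[6] Y. Chen, S. Bhojanapalli, S. Sanghavi, R. Ward, "Completing any low-rank matrix, provably," *JMLR*, 2015.

[7] S. Wang, T. Zhang, Z. Zhang, "Adjusting leverage scores by row weighting: a practical approach to coherent matrix completion," arXiv:1412.7938.

[8] J. Kelner, J. Li, A. Liu, A. Sidford, K. Tian, "Matrix completion in almost-verification time," arXiv:2308.03661.

[9] A. Aldroubi, C. Cabrelli, U. Molter, S. Tang, "Dynamical sampling," *Appl. Comput. Harmon. Anal.*, 2017.

[10] L. Gong, "Identification and recovery of linear dynamics from partial trajectories," arXiv:2610.04455.

[11] Y. Chen, Y. Chi, "Robust spectral compressed sensing via structured matrix completion," *IEEE Trans. Inf. Theory*, 2014.

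[12] S. Li, H. Mansour, M. Wakin, "Recovery analysis of damped spectrally sparse signals and its relation to MUSIC," arXiv:1806.03511.

[13] X. Wu, J.-F. Cai, Z. Xu, Z. Yang, "Lifted restricted isometry property and fast algorithm for spectral compressed sensing with near-rank-optimal sample complexity," arXiv:2610.18032.

[14] X. Chen, D. Kane, E. Price, Z. Song, "Fourier-sparse interpolation without a frequency gap," *FOCS*, 2016.

[15] J. Forster, "A linear lower bound on the unbounded error probabilistic communication complexity," *J. Comput. Syst. Sci.*, 2002.

[16] M. Cohen, Y. T. Lee, C. Musco, C. Musco, R. Peng, A. Sidford, "Uniform sampling for matrix approximation," *ITCS*, 2015.

[17] M. Fazel, H. Hindi, S. Boyd, "Log-det heuristic for matrix rank minimization with applications to Hankel and Euclidean distance matrices," *ACC*, 2003.

[18] P. Zilber, B. Nadler, "GNMR: a provable one-line algorithm for low rank matrix recovery," *SIAM J. Math. Data Sci.*, 2022.

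[19] H. Hassanieh, P. Indyk, D. Katabi, E. Price, "Nearly optimal sparse Fourier transform," *STOC*, 2012.

[20] N. Srebro, K. Sridharan, A. Tewari, "Smoothness, low noise and fast rates," *NeurIPS*, 2010.

[21] M. Saks, S. Zhou, "$\mathrm{BP_HSPACE}(S)\subseteq\mathrm{DSPACE}(S^{3/2})$," *J. Comput. Syst. Sci.*, 1999.

[22] J. Banks, J. Garza-Vargas, A. Kulkarni, N. Srivastava, "Overlaps, eigenvalue gaps, and pseudospectrum under real Ginibre and absolutely continuous perturbations," arXiv:2005.08930.

[23] A. Sankar, D. Spielman, S.-H. Teng, "Smoothed analysis of the condition numbers and growth factors of matrices," *SIAM J. Matrix Anal. Appl.*, 2006.

[24] J. Tropp, "User-friendly tail bounds for sums of random matrices," *Found. Comput. Math.*, 2012.

[25] N. Alon, S. Ben-David, N. Cesa-Bianchi, D. Haussler, "Scale-sensitive dimensions, uniform convergence, and learnability," *J. ACM*, 1997.
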